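# Stein's paradox on curved spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an observation X on a curved space can be improved as an estimator of its location under squared distance loss. For isotropic noise of small known variance on any Riemannian manifold of bounded geometry, X is admissible if and only if Brownian motion is recurrent. It is minimax if and only if the bottom of the spectrum of the Laplacian is zero. On homogeneous manifolds, both equivalences hold for the Fréchet mean of a Riemannian Gaussian of any fixed scale. For independent observations in arbitrary Hadamard spaces, we prove a distribution-free James–Stein theorem, valid at every parameter value from three groups on, and three is sharp. Finally, Euclidean spaces are the only proper cocompact Hadamard spaces in which a fully supported observation cannot be improved by a uniform amount.

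## 1. Introduction

We observe X in a metric space and estimate a location θ. The *gain* of an estimator δ, assumed Borel, is

$$\mathcal G(\delta)=E\,d^2(X,\theta)-E\,d^2(\delta(X),\theta).$$

X is *inadmissible* in a model if some δ has nonnegative gain throughout the model and positive gain somewhere. If X has constant risk, it is *minimax* exactly when no δ has gain bounded below by a positive constant. A *Fréchet mean* of X is a minimizer of $a\mapsto E\,d^2(X,a)$.

### 1.1 Previous results

In ℝⁿ, a Gaussian observation is inadmissible exactly when n ≥ 3 [S56, JS]. For non-normal errors, including independent coordinates with bounded fourth moments, see [JS, B66, Sh]. Brown [B71] related admissibility in the Euclidean Gaussian model to recurrence of a diffusion. Eaton [Ea] gave a general sufficient condition for admissibility in terms of recurrence.

The most general result on curved spaces is due to McCormack and Hoff [MH1]. They consider n independent observations in Hadamard spaces (complete CAT(0) spaces), with all moments bounded. They show that geodesic shrinkage toward a point ψ beats X when n exceeds an unspecified threshold and $\sum_i d_i^2(\theta_i,\psi_i)=o(n^2)$. Because of this restriction on θ, they obtain inadmissibility only in bounded spaces. They ask how far the Stein effect extends, and suggest that it is generally present in nonpositive curvature and absent in positive curvature.

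Other results concern special spaces or weaker notions of improvement.

- The best equivariant estimator is admissible when the isometry group is compact [MH2].
- The sample covariance matrix is not minimax [JS].
- Komaki [Ko] and Hartigan [Ha] relate *second-order asymptotic* domination to superharmonic functions and elliptic equations.
- Jaffe, Santoro and Sen [JSS] develop empirical Bayes denoising on compact manifolds.
- Yang and Vemuri [YV] study shrinkage on abelian and compact Lie groups. (Their Theorem 2 asserts domination everywhere on a flat torus. This cannot hold, since X is the Bayes estimator for the uniform prior there; see (7) below.)

To my knowledge, neither a geometric criterion for the exact Stein effect nor an exact domination theorem in general Hadamard spaces was known.

### 1.2 The criterion on manifolds

Let M be a connected complete Riemannian manifold of dimension m with *bounded geometry*. This means that its injectivity radius is positive, and that its curvature tensor and each covariant derivative of it are bounded. There is no condition on the sign of the curvature. Put

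$$\lambda_0(M)=\inf_{0\ne u\in C_c^\infty(M)}\frac{\int|\nabla u|^2}{\int u^2}.$$

Call a law *isotropic about θ* if it consists of a density $f(d(\theta,x))$, with f nonincreasing on (0,∞), and possibly an atom at θ. The model 𝓘(σ,ρ) consists of all pairs (θ,P) with P isotropic about θ and

$$E\,d^2(X,\theta)=\sigma^2,\qquad E\exp\big(d^2(X,\theta)/\rho^2\big)\le2 .$$

**Theorem 1.** *There are σ₀, C₀ > 0, depending only on M, such that the following hold in 𝓘(σ,ρ) whenever 0 < σ ≤ σ₀ and ρ ≥ C₀σ.*

*(a) X is admissible if and only if Brownian motion on M is recurrent.*

*(b) X is minimax if and only if λ₀(M) = 0.*

The dominating estimators are explicit, and they need no restriction on σ or ρ. In Theorem 1 the estimand is the centre of isotropy, which can differ from the Fréchet mean. When the isometry group is transitive the two agree, and the criterion holds for each single noise profile, with no smallness assumption.

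**Theorem 2.** *Let M be a connected homogeneous Riemannian manifold. Let X have density f(d(θ,x)), with θ ∈ M unknown. Suppose f is nonincreasing, is not constant on any interval (0,r), and satisfies $f(r)\le Ce^{-cr^2}$ for some c, C > 0. Then θ is the unique Fréchet mean of X, and (a) and (b) hold in this model.*

This includes the Riemannian Gaussian $f(r)\propto e^{-r^2/2s^2}$ for every s. Taking M to be a product covers simultaneous estimation of several means.

Standard results on recurrence now give the following, in the model of Theorem 1.

- On a simply connected surface, X is inadmissible exactly when the surface is conformally a disc. On the hyperbolic plane X is not even minimax.
- The sign of the curvature does not decide the matter. X is admissible on the negatively curved helicoid. On the positively curved paraboloid $x_{m+1}=|x|^2$, it is inadmissible exactly when m ≥ 4. (See [Gr] for these recurrence tests.)
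- On a regular cover of a compact manifold, X is admissible exactly when the deck group is finite, virtually ℤ or virtually ℤ² [VSC]. It is minimax exactly when the deck group is amenable [Br].

### 1.3 Three groups suffice in every Hadamard space

Let 𝒳₁,…,𝒳ₙ be separable Hadamard spaces, and give their product the metric $d^2=\sum_i d_i^2$. Write $[x,y]_t$ for the point a fraction t of the way from x to y. Let $X_i\in\mathcal X_i$ be independent, with Fréchet means $\theta_i$ and variances $\sigma_i^2=E\,d_i^2(X_i,\theta_i)$. For given σ, ν and κ ≥ 1, assume only that

$$\sigma_i\le\sigma,\qquad \sum_i\sigma_i^2=\nu\sigma^2,\qquad E\,d_i^4(X_i,\theta_i)\le\kappa\,\frac{\nu}{n}\,\sigma^4. \tag{1}$$

When all variances equal σ², we have ν = n, and κ is a bound on the kurtosis.

**Theorem 3.** *(a) Let ν ≥ 3 and ν − 2 ≤ a ≤ b, and suppose that*

$$c_*:=\big(2-100\sqrt{\kappa/b}\,\big)(\nu-2)-a>0 .$$

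*Fix any ψ and let $\delta(X)=[X,\psi]_t$, where $t=a\sigma^2/\max\{b\sigma^2,d^2(X,\psi)\}$. For every law satisfying (1),*

$$\mathcal G(\delta)\ \ge\ \frac{a\,c_*\,\sigma^4}{\max\{b\sigma^2,\ \nu\sigma^2+d^2(\theta,\psi)\}}\ >\ 0 .$$

*(b) Suppose ν = n ≤ 2 and every point of each $\mathcal X_i$ lies on a geodesic line. Then X is admissible in the model (1).*

The choice a = ν − 2, b = max{ν − 2, 40000κ} works for every ν ≥ 3. For large ν it is exactly the positive-part James–Stein rule.

The choice a = b = ν is the estimator of [MH1]. It therefore dominates X at *every* θ once ν ≥ 40000κ. The numerical constants are not optimized.

### 1.4 Uniform improvement outside Euclidean space

**Theorem 4.** *Let 𝒳 be a proper Hadamard space whose isometry group acts cocompactly. Suppose 𝒳 is not isometric to any $\mathbb R^k$, k ≥ 0. Let 𝒦 be a set of fully supported laws that is compact in the 2-Wasserstein metric. Consider estimating the Fréchet mean in the model of all isometric images of laws in 𝒦. Then some estimator has gain bounded below by a positive constant.*

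In $\mathbb R^k$ this is impossible, because X is minimax in a location family [Ki]. The theorem covers regular trees and other singular spaces. It also applies to samples of any size.

**Corollary 5.** *Let M be a non-flat symmetric Hadamard manifold, such as hyperbolic space or the positive definite matrices with the affine-invariant metric. Let $X_1,\dots,X_N$ be i.i.d. with a positive density satisfying p(gx | gθ) = p(x | θ) for all isometries g. For every N, no isometry-equivariant estimator of θ with finite risk is minimax.*

In particular, this applies to the sample Fréchet mean and to the best equivariant estimator of [MH2].

## 2. Standard facts about manifolds

In Sections 2–5, c and C are positive constants that may change from line to line. We write Δ = div ∇, and dx or dθ for Riemannian volume. Homogeneous manifolds have bounded geometry.

**(G1) Local geometry.** Fix $r_*>0$ such that $6r_*$ is less than the injectivity radius and $\operatorname{Hess}d^2(\cdot,\theta)\ge \mathrm{Id}$ on $B(\theta,6r_*)$ for all θ. Decreasing $r_*$ if needed, the metric and its inverse have uniformly bounded derivatives of each order in normal coordinates on these balls [Ei].

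Hence the local Poincaré inequality, the Harnack inequality and interior gradient estimates [GT, Theorems 8.20 and 8.32] hold with uniform constants. Balls of a fixed radius have volumes bounded above and below. If the sectional curvature is at least −ω², the volume density in polar coordinates is at most $J(r)=(\sinh(\omega r)/\omega)^{m-1}$.

**(G2) Semiconcavity.** Suppose $d^2(\cdot,\theta)$ is differentiable at x, as it is at θ and at almost every point. Hessian comparison gives, for |v| ≤ 1,

$$d^2(\exp_xv,\theta)\le d^2(x,\theta)+\langle\nabla_xd^2(x,\theta),v\rangle+C\big(1+d(x,\theta)\big)|v|^2 .$$

**(G3) Potential theory** [Gr, Theorem 5.1; Su].

- If M is recurrent, then for each compact set there are $u_j\in C_c^\infty$, equal to 1 on that set, with $\int|\nabla u_j|^2\to0$.
- If M is transient, it has a positive Green function. So for each nonzero χ ≥ 0 in $C_c^\infty$ there is a smooth h > 0 with −Δh = χ.
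- If λ₀ > 0, there is a smooth h > 0 with −Δh = λ₀h.

## 3. Dominating estimators

Following Stein [S81], we move X along ∇ log h for a positive superharmonic h. The curvature term in (G2) cannot be absorbed pointwise, so we first correct the field to make its divergence slowly varying.

**Lemma 6.** *If M is transient, there are a smooth vector field V and a smooth bounded function q > 0 such that*

$$-\operatorname{div}V\ge q,\qquad |V|^2\le Cq,\qquad|\nabla\log q|\le C. \tag{2}$$

*If λ₀ > 0, then q can be taken constant.*

*Proof.* Suppose first that λ₀ > 0. Take h > 0 with −Δh = λ₀h and put V = ∇ log h. The Harnack inequality and the gradient estimate show that V is bounded. Since −div V = λ₀ + |V|², we can take q = λ₀.

In general, take h and χ from (G3) and put

$$\mu=-\Delta\log h=\chi/h+|\nabla\log h|^2 .$$

For x outside a compact set, h is harmonic on $B(x,2r_*)$. For such x, h is comparable to h(x) on $B(x,r_*)$, and |∇h(x)| ≤ Ch(x). Applying the interior estimate to h minus its average, and then Poincaré's inequality, also gives

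$$|\nabla h(x)|^2\le C\int_{B(x,r_*)}|\nabla h|^2.$$

Thus μ is bounded, and $\mu(x)\le C\int_{B(x,r_*)}\mu$ outside a compact set.

Let $q=\int_0^\infty e^{-t}e^{t\Delta}\mu\,dt$. This function is smooth, positive and bounded, and q − Δq = μ. The heat kernel satisfies $p_t(x,y)\ge c$ for 1 ≤ t ≤ 2 and $d(x,y)\le r_*$ [CY]. Therefore $q(x)\ge c\int_{B(x,r_*)}\mu$. It follows that μ ≤ Cq outside a compact set. By continuity and positivity of q, this holds everywhere after increasing C.

So q is a positive solution of Δq = (1 − μ/q)q, an equation with bounded potential. The Harnack inequality and the gradient estimate give |∇q| ≤ Cq. Put

$$V=\nabla\log h-\nabla q .$$

Then −div V = μ + Δq = q, and |V|² ≤ 2μ + Cq² ≤ Cq. ∎

**Proposition 7.** *Let V and q be as in Lemma 6, and let σ, ρ > 0. There are ε, c > 0 such that $\delta(x)=\exp_x(\varepsilon V(x))$ has gain at least c q(θ) for every θ and every law isotropic about θ with*

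$$E\,d^2(X,\theta)\ge\sigma^2,\qquad E\exp(d^2(X,\theta)/\rho^2)\le2.$$

*Proof.* Write r = r(x) = d(x,θ). As M is noncompact, it has infinite volume, so f(r) → 0 as r → ∞. After changing f at countably many points, f(r) = w((r,∞)) for a measure w on (0,∞). Put

$$F(r)=\int(s^2-r^2)_+\,w(ds).$$

The function $(s^2-r^2)_+$ is Lipschitz with compact support in M. Integration by parts gives

$$-\int_{B(\theta,s)}\langle\nabla r^2,V\rangle\,dx=\int(s^2-r^2)_+(-\operatorname{div}V)\,dx .$$

Integrate this against w(ds). The atom at θ contributes nothing, because ∇r² vanishes there. We obtain a manifold form of the usual identity for spherical densities [Be]:

$$-E\langle\nabla r^2,V\rangle(X)=\int F(r)(-\operatorname{div}V)\,dx\ \ge\ \int F(r)\,q\,dx. \tag{3}$$

By the tail condition, there is R = R(σ,ρ) with E[r²; r > R] ≤ σ²/4. Hence

$$\sigma^2/2\le E[r^2;\ \sigma/2<r\le R]\le R^2f(\sigma/2)\operatorname{vol}B(\theta,R).$$

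So f(σ/2) ≥ c, and therefore F(r) ≥ c for r ≤ σ/4.

By (2), $e^{-Cr}q(\theta)\le q(x)\le e^{Cr}q(\theta)$. The right side of (3) is thus at least c q(θ). Also,

$$E\big[(1+r)|V|^2\big]\le Cq(\theta)\,E\big[(1+r)e^{Cr}\big]\le Cq(\theta).$$

When ε sup|V| ≤ 1, (G2) gives $\mathcal G(\delta)\ge(c\varepsilon-C\varepsilon^2)q(\theta)$. Now choose ε small. ∎

The model in Theorem 2 is contained in some 𝓘(σ,ρ), by (G1). So in both Theorems 1 and 2, transience implies inadmissibility, and λ₀ > 0 implies that X is not minimax. It remains to prove the converses.

## 4. Every improvement yields a Hardy inequality

We use Blyth's method [Bl] with squared test functions, as in [B71, Ea]. The kernel k below plays the role of an improper prior times the sampling density.

**Lemma 8.** *Let k(θ,x) ≥ 0 be measurable and satisfy:*

1. *k(θ,x) ≤ K(d(θ,x)), where $\int_0^\infty(1+r^2)^2K(r)J(r)\,dr<\infty$;*
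2. *∫k(θ,x) dθ ≥ c for all x;*
3. *$\int[d^2(a,\theta)-d^2(x,\theta)]\,k(\theta,x)\,d\theta\ge c\,d^2(a,x)$ for all a and x.*

*Suppose an estimator δ and a number γ ≥ 0 satisfy*

$$\int\big[d^2(x,\theta)-d^2(\delta(x),\theta)\big]k(\theta,x)\,dx\ge\gamma\quad\text{for all }\theta. \tag{4}$$

*Then for every $u\in C_c^\infty(M)$,*

$$\gamma\int u^2+c\int u(x)^2\min\{1,d^2(\delta(x),x)\}\,dx\le C\int|\nabla u|^2. \tag{5}$$

*Consequently, γ = 0 if λ₀ = 0, and δ(x) = x almost everywhere if M is recurrent.*

*Proof.* Fix x. Put ℓ = d(δ(x),x), $\bar\ell=\min(\ell,1)$, r = d(x,θ) and G(θ) = d²(δ(x),θ) − r². Write ⟨·⟩ for integration against k(θ,x) dθ. Condition 1 gives ⟨1 + r²⟩ ≤ C. Together with condition 2, this lets us choose Λ ≥ 1, independent of x, such that

$$\langle\Lambda^2-2\Lambda r-r^2\rangle\ge1.$$

Define H = G if ℓ ≤ Λ, and $H=(\Lambda-r)_+^2-r^2$ otherwise. The triangle inequality, condition 3 and the choice of Λ give

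$$-r^2\le H\le G,\qquad|H|\le C\bar\ell\,(1+r^2),\qquad\langle H\rangle\ge c\bar\ell^{\,2}.$$

Write u(θ) = u(x) + z(θ). Expanding the square and using Cauchy–Schwarz,

$$\begin{aligned}\langle u^2G\rangle&\ge c\,u(x)^2\bar\ell^{\,2}-C|u(x)|\,\bar\ell\,\langle|z|(1+r^2)\rangle-\langle z^2r^2\rangle\\&\ge\tfrac c2\,u(x)^2\bar\ell^{\,2}-C\langle z^2(1+r^2)\rangle.\end{aligned} \tag{6}$$

Now integrate over x. Since G ≥ −r², the negative part of u(θ)²Gk is integrable on M × M. By Fubini's theorem and (4), the integral of the left side of (6) is at most −γ∫u².

For the last term, let $\alpha_v$ be the geodesic with unit initial velocity v at x. Then

$$\big(u(\alpha_v(r))-u(x)\big)^2\le r\int_0^r|\nabla u|^2(\alpha_v(t))\,dt.$$

The geodesic flow preserves Liouville measure. Polar coordinates and (G1) therefore give

$$\int\langle z^2(1+r^2)\rangle\,dx\le C\int_0^\infty r^2(1+r^2)K(r)J(r)\,dr\ \int|\nabla u|^2 .$$

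This proves (5). The two consequences follow from the definition of λ₀ and from (G3). ∎

The next lemma will be used to verify condition 3.

**Lemma 9.** *Let τ be a finite measure on the closed ball of radius $r_*$ about x. Suppose $\Phi(a)=\int d^2(a,\theta)\,\tau(d\theta)$ has zero gradient at x. Then, for all a ∈ M,*

$$\Phi(a)-\Phi(x)\ge\tfrac12\tau(M)\,d^2(a,x).$$

*Proof.* Let ℓ = d(a,x). If $\ell\le4r_*$, use the Hessian bound in (G1) along the geodesic from x to a. If $\ell>4r_*$, then on the support of τ we have $d^2(a,\theta)-d^2(x,\theta)\ge\ell(\ell-2r_*)\ge\ell^2/2$. ∎

**Proof of Theorem 2.** By homogeneity, $\int(s^2-d^2(a,\theta))_+\,d\theta$ does not depend on a. Therefore

$$\int_{B(x,s)}\big(s^2-d^2(a,\theta)\big)d\theta\le\int\big(s^2-d^2(a,\theta)\big)_+d\theta=\int_{B(x,s)}\big(s^2-d^2(x,\theta)\big)d\theta .$$

So x minimizes $a\mapsto\int_{B(x,s)}d^2(a,\theta)\,d\theta$ for every s. (Compare [MH2, Theorem 2] for two-point homogeneous spaces.) For $s\le r_*$, Lemma 9 adds a quadratic margin.

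Write f(r) = w((r,∞)) as before. By hypothesis, $w((0,r_*])>0$. Integrating against w(ds) gives

$$\int\big[d^2(a,\theta)-d^2(x,\theta)\big]f(d(x,\theta))\,d\theta\ge c\,d^2(a,x). \tag{7}$$

This shows that the centre is the unique Fréchet mean. It is also condition 3 for k = f(d), and conditions 1 and 2 are immediate.

Now apply Lemma 8. If M is recurrent, any estimator with nonnegative gain equals X almost surely. If λ₀ = 0, no estimator has uniformly positive gain. ∎

## 5. Proof of Theorem 1

Without homogeneity, X need not be generalized Bayes for a given noise profile. We will construct a prior on centres *and profiles* for which it is. The main step is to write a constant function exactly as a positive superposition of radial bumps, with rapidly decreasing weight on small scales.

Fix a smooth, convex, nonincreasing φ : [0,∞) → [0,∞) that vanishes on [1,∞) and satisfies $\int_{\mathbb R^m}\varphi(|v|^2)\,dv=1$. For $0<r\le r_*$ put

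$$A_rh(x)=r^{-m}\int\varphi\big(d^2(x,\theta)/r^2\big)\,h(\theta)\,d\theta .$$

**Lemma 10.** *There are L ≥ 2 and $\bar r\in(0,r_*]$ with the following property. For any $r_0\le\bar r$, put $r_j=r_0L^{-j}$. Then there are smooth functions $g_j$ such that*

$$\tfrac12L^{-3j}\le g_j\le2L^{-3j}\qquad\text{and}\qquad\sum_{j\ge0}A_{r_j}g_j\ \text{ is constant on }M.$$

*Proof.* Let $\|h\|_{C^p}=\max_{i\le p}\sup|\nabla^ih|$. In a normal chart, identify the tangent spaces with $\mathbb R^m$ by orthonormalizing the coordinate frame. Let $\mathcal J(x,v)$ be the Jacobian of $\exp_x$ at v. Then

$$A_rh(x)=\int\varphi(|v|^2)\,\tilde h(x,rv)\,dv,\qquad\text{where }\tilde h(x,v)=h(\exp_xv)\,\mathcal J(x,v).$$

By (G1) and smooth dependence of geodesics on initial data, all derivatives of $\tilde h$ of order at most p are bounded by $C\|h\|_{C^p}$. Also $\tilde h(x,0)=h(x)$, and the linear Taylor term in v integrates to zero. Hence, uniformly in r,

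$$\|A_rh\|_{C^4}\le C\|h\|_{C^4},\qquad\|(I-A_r)h\|_{C^p}\le Cr^2\|h\|_{C^{p+2}}\quad(p=0,2).$$

So there is a fixed C′ ≥ 1 such that

$$\|(I-A_r)^2h\|_{C^4}\le C'\|h\|_{C^4},\qquad\|(I-A_r)^2h\|_{C^0}\le C'r^4\|h\|_{C^4}. \tag{8}$$

Take L = C′ + 1, and write $\beta_j=L^{-3j}$ and $A_j=A_{r_j}$. Define

$$h_0=1,\qquad h_{j+1}=\beta_{j+1}+(I-A_j)^2h_j,\qquad g_j=(2I-A_j)h_j .$$

The first bound in (8) gives $\|h_j\|_{C^4}\le L^j$ by induction. The second then gives

$$|h_{j+1}-\beta_{j+1}|\le C'r_j^4L^j=C'L^3r_0^4\,\beta_{j+1}.$$

Choose $\bar r$ so that $C'L^3\bar r^4\le0.1$ and $|A_r1-1|\le0.1$ for all $r\le\bar r$. Then $h_j/\beta_j\in[0.9,1.1]$. Since $A_j$ preserves positivity, $A_jh_j/\beta_j\in[0.81,1.21]$. The bounds on $g_j$ follow.

Finally,

$$A_jg_j=h_j-(I-A_j)^2h_j=h_j-h_{j+1}+\beta_{j+1}.$$

As $h_j\to0$ uniformly, the sum telescopes to the constant $\sum_{j\ge0}\beta_j$. ∎

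**Construction of the prior.** For x ≠ θ define

$$k(\theta,x)=\sum_{j\ge0}g_j(\theta)\,L^{2j}r_j^{-m}\,\big|\varphi'\big(d^2(x,\theta)/r_j^2\big)\big| .$$

Since φ is convex and nonincreasing, k(θ,·) is a nonincreasing function of the distance to θ. It vanishes beyond distance r₀.

The j-th term has integral at most $CL^{-j}$ in either variable, and the term j = 0 supplies lower bounds. So conditions 1 and 2 of Lemma 8 hold. Moreover, there are constants c₁, C₁ > 0, *independent of r₀*, with

$$\int k(\theta,x)\,dx\le C_1,\qquad\int d^2(x,\theta)\,k(\theta,x)\,dx\ge c_1r_0^2 .$$

We have $|\nabla A_jg_j|\le CL^{-3j}/r_j$, which is summable. So the series in Lemma 10 can be differentiated term by term:

$$0=-r_0^2\,\nabla\sum_jA_jg_j(x)=\int\nabla_xd^2(x,\theta)\,k(\theta,x)\,d\theta .$$

Lemma 9, with τ(dθ) = k(θ,x) dθ, now gives condition 3.

Put $C_0=2\sqrt{C_1/c_1}$ and $\sigma_0=2\bar r/C_0$. Given σ ≤ σ₀, take r₀ = C₀σ/2. Then

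$$\pi(\theta):=\sigma^{-2}\int d^2(x,\theta)\,k(\theta,x)\,dx\ \ge\ C_1\ \ge\ \int k(\theta,x)\,dx .$$

Let $P_\theta$ have density k(θ,·)/π(θ), with any remaining mass placed at θ. This law is isotropic about θ, has second moment σ², and is supported within distance r₀ ≤ ρ/2 of θ. Thus $(\theta,P_\theta)\in\mathcal I(\sigma,\rho)$.

**Conclusion.** Suppose δ has gain at least γ ≥ 0 throughout 𝓘(σ,ρ). The atom of $P_\theta$ makes a nonpositive contribution to the gain. So (4) holds with C₁γ in place of γ, and Lemma 8 applies.

If λ₀ = 0, then γ = 0, so X is minimax.

If M is recurrent, then δ(x) = x almost everywhere. Under any law in the model, the gain of δ then comes only from the atom at θ, and is nonpositive. So X is admissible. ∎

## 6. Proof of Theorem 3

We use two standard inequalities in a Hadamard space [St], the second for θ the Fréchet mean of X:

$$d^2([x,y]_t,z)\le(1-t)d^2(x,z)+t\,d^2(y,z)-t(1-t)d^2(x,y), \tag{9}$$

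$$E\,d^2(X,z)\ge E\,d^2(X,\theta)+d^2(\theta,z). \tag{10}$$

### Part (a)

Rescale so that σ = 1, and put $\eta=\sqrt{\kappa/b}$. The hypotheses imply η < 1/100 and a < 2ν. Write r = d(X,θ), R = d(X,ψ) and D = d(θ,ψ), with subscripts i for the individual factors.

**Step 1: a substitute for linear noise.** Define $Z_i$ by

$$R_i^2=D_i^2+2D_iZ_i+r_i^2,$$

with $Z_i=0$ if $D_i=0$. The $Z_i$ are independent, and $|Z_i|\le r_i$ by the triangle inequality. Put

$$U=\sum_iD_i(Z_i-EZ_i),\qquad Y=r^2-\nu,\qquad W=R^2-ER^2=2U+Y .$$

By (1), we have ν ≤ n, $\operatorname{Var}Z_i\le1$ and $E(Z_i-EZ_i)^4\le16\kappa$. Writing ‖·‖ for the L² norm, we get

$$\|U\|\le D,\qquad\|U^2\|\le4\sqrt\kappa\,D^2,\qquad\|Y\|\le\sqrt{\kappa\nu},\qquad Y\ge-\nu .$$

By (10), β := ER² − D² − ν is nonnegative.

Let S = max(b,R²) and s = max(b,ER²). Then $-W_-\le S-s\le W_+$ and s ≥ D² + ν. Apply (9) with t = a/S ≤ 1, and use t²R² ≤ a²/S:

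$$\frac{\mathcal G(\delta)}a\ \ge\ E\frac{r^2+R^2-D^2-a}{S}=(2\nu+\beta-a)\,E\frac1S+E\frac{W+Y}S. \tag{11}$$

**Step 2: the first term.** We have

$$EW_+=\tfrac12E|W|\le D+\tfrac12\sqrt{\kappa\nu}\le1.5\sqrt{\kappa s}\le1.5\,\eta s.$$

By Jensen's inequality,

$$E\frac1S\ge\frac1{s+EW_+}\ge\frac{1-1.5\eta}s. \tag{12}$$

**Step 3: the second term.** Since W + Y = 2(U + Y) has mean zero,

$$E\frac{W+Y}S=E\frac{(W+Y)(s-S)}{sS}\ge-\frac{4T^2}s,\qquad\text{where }T=\Big\|\frac{|U|+|Y|}{\sqrt S}\Big\|. \tag{13}$$

To bound T, note that

$$\frac1{\sqrt S}-\frac1{\sqrt s}=\frac{s-S}{\sqrt{Ss}\,(\sqrt S+\sqrt s)}\le\frac{W_-}{s\sqrt b}\le\frac{2|U|+\nu}{s\sqrt b}.$$

Since s ≥ D² and $s\ge2D\sqrt\nu$, it follows that

$$\Big\|\frac U{\sqrt S}\Big\|\le1+\frac{8\sqrt\kappa\,D^2+\nu D}{s\sqrt b}\le1+\eta\big(8+\tfrac12\sqrt\nu\big).$$

Also $\|Y/\sqrt S\|\le\eta\sqrt\nu$. Using ν ≥ 3 and η < 1/100, we obtain $T\le1+6.2\,\eta\sqrt\nu$ and then 4T² ≤ 4 + 30.2ην.

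**Step 4: conclusion.** Combine (11)–(13), and use ν ≤ 3(ν − 2):

$$\frac{s\,\mathcal G(\delta)}a\ge2(\nu-2)-a-33.2\,\eta\nu+(1-1.5\eta)\beta\ \ge\ c_*+(1-1.5\eta)\beta .$$

Let s₀ = max(b, D² + ν). Then s ≤ s₀ + β, and

$$c_*\le(1-100\eta)(\nu-2)\le(1-1.5\eta)s_0.$$

Therefore $c_*+(1-1.5\eta)\beta\ge c_*(1+\beta/s_0)\ge c_*s/s_0$. This gives $\mathcal G(\delta)\ge ac_*/s_0$. ∎

### Part (b)

Suppose δ has nonnegative gain throughout the model, and fix a point x₀. A product of lines through x₀ is a closed convex copy of ℝⁿ, with origin x₀. For θ ∈ σℤⁿ let X = θ + ξ, with ξ uniform on {±σ}ⁿ. These laws satisfy (1) and have Fréchet mean θ.

Let Π be the metric projection onto this flat. Put

$$v(x)=\Pi\delta(x)-x,\qquad\ell(x)^2=|v(x)|^2+d^2(\delta(x),\Pi\delta(x)).$$

The projection inequality [St] states that d²(y,θ) ≥ d²(y,Πy) + |Πy − θ|². Multiply the gain at θ by u(θ)², where u is finitely supported on the lattice, and sum over θ. Using the symmetry of ξ,

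$$0\le\sum_xE\Big[u(x+\xi)^2\big(2\langle v(x),\xi\rangle-\ell(x)^2\big)\Big].$$

Put p(x) = E u(x+ξ)² and e(x) = E(u(x+ξ) − u(x−ξ))². Symmetry and Cauchy–Schwarz give

$$\big|E[u(x+\xi)^2\xi]\big|=\tfrac12\big|E[(u(x+\xi)^2-u(x-\xi)^2)\,\xi]\big|\le\sigma\sqrt{n\,e(x)p(x)} .$$

Since $2\ell\sigma\sqrt{nep}\le\tfrac12\ell^2p+2n\sigma^2e$, we conclude that

$$\sum_x\ell(x)^2p(x)\le4n\sigma^2\sum_xe(x).$$

For n ≤ 2 the lattice is recurrent. So the right side can be made arbitrarily small with u = 1 on {±σ}ⁿ, in which case p(x₀) = 1. Thus δ(x₀) = x₀, and x₀ was arbitrary. ∎

## 7. Proofs of Theorem 4 and Corollary 5

The estimator moves X a fixed distance toward a point at infinity. The rigidity argument is in the spirit of Adams and Ballmann [AB].

**Proof of Theorem 4.** By [BH, II.6.15], we can write $\mathcal X=Y\times\mathbb R^k$, where Y has no factor ℝ and every isometry preserves the splitting. By hypothesis, Y is not a point. Losses and Fréchet means split over the product, and the marginal laws on Y satisfy the hypotheses of the theorem. We leave the Euclidean coordinate unchanged, so we may assume 𝒳 = Y.

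*Bounded case.* By compactness of 𝒦, the variances are at least some v > 0. By (9) and (10), the estimator $[X,\psi]_t$ has gain at least 2tv − t² diam(Y)². This is positive for a small fixed t.

*Unbounded case.* The visual boundary ∂Y is nonempty and compact. Let $h_\xi$ be the Busemann function of ξ ∈ ∂Y, normalized at a base point. It is 1-Lipschitz, decreases at unit rate along rays to ξ, and depends continuously on ξ [BH, II.8].

Let α be the ray from x to ξ. By (9), the function t ↦ d²(y,α(t)) − t² is convex. Its asymptotic slope is $2(h_\xi(y)-h_\xi(x))$. Hence

$$d^2(y,\alpha(t))\le d^2(y,x)+t^2+2t\big(h_\xi(y)-h_\xi(x)\big). \tag{14}$$

For a law P with Fréchet mean θ, define its *drift* by $\beta(P,\xi)=E\,h_\xi(X)-h_\xi(\theta)$.

**Claim.** *If P has full support, then β(P,ξ) > 0.*

Assume the claim for now. The drift is invariant under isometries. It is also continuous in (P,ξ), because the Fréchet mean is 1-Lipschitz in the Wasserstein metric [St]. By compactness of 𝒦 × ∂Y, it is at least some β₀ > 0 throughout the model.

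Fix ξ, and let δ(x) be the point at distance β₀ from x on the ray to ξ. Taking y = θ in (14) gives

$$\mathcal G(\delta)\ge2\beta_0\,\beta(P,\xi)-\beta_0^2\ge\beta_0^2 .$$

**Proof of the claim.** Suppose β(P,ξ) ≤ 0. Let α be the ray from θ to ξ. Put $h=h_\xi-h_\xi(\theta)$ and |y| = d(y,θ).

Take x = θ in (14) and integrate in y against P. By (10), equality must hold P-almost everywhere. By continuity and full support, it holds for all y ∈ Y and all t > 0. That is,

$$d^2(y,\alpha(t))=(|y|-t)^2+2t\big(|y|+h(y)\big).$$

Consequently,

$$0\le|y|+h(y)\le\frac{d^2(y,\alpha(t))}{2t}. \tag{15}$$

Choose isometries $g_j$ that move α(j) into a fixed compact set. Along a subsequence, the paths $s\mapsto g_j\alpha(j+s)$ converge to a geodesic line $\alpha_\infty$.

Fix z ∈ Y and put $y_j=g_j^{-1}z$. Then $R=\sup_jd(y_j,\alpha(j))$ is finite. Let $\zeta_j$ be the unit-speed path that follows the geodesic from θ to $y_j$ and then the ray from $y_j$ to ξ, parametrized so that $\zeta_j(0)=y_j$.

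The function $s\mapsto h(\zeta_j(s))+s$ is nondecreasing. Its total increase is $|y_j|+h(y_j)$, which is at most R²/(2j) by (15). Since h is 1-Lipschitz,

$$d(\zeta_j(s),\zeta_j(s'))\ge|s-s'|-\frac{R^2}{2j}.$$

So a subsequence of $g_j\zeta_j$ converges to a geodesic line ζ through z.

By convexity of the metric, $\zeta_j(s)$ lies within distance R of α(j+s) for s ≥ 0, and within distance R of $\alpha(j+sj/|y_j|)$ for s ≤ 0. Since $|y_j|/j\to1$, the line ζ is parallel to $\alpha_\infty$.

Thus Y is the union of the lines parallel to $\alpha_\infty$. By [BH, II.2.14], Y has a factor ℝ, which is a contradiction. ∎

**Proof of Corollary 5.** Let T be an equivariant estimator with finite risk, and let $Q_\theta$ be its law. Then $Q_{g\theta}=gQ_\theta$, so T has constant risk.

The law $Q_\theta$ is invariant under the geodesic symmetry at θ, whose only fixed point is θ. So its Fréchet mean is θ.

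The sampling densities are positive, so the laws $Q_\theta$ are mutually absolutely continuous and have a common support. This support is invariant under all isometries, so it is all of M.

Apply Theorem 4 with $\mathcal K=\{Q_\theta\}$ for one θ. The resulting estimator δ(T) has strictly smaller maximum risk than T. ∎
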